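\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stable Cosmological Vacuum in Unified Theories\\ without Homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Einstein gravity is coupled to $SU(2)\times U(1)$ gauge fields, a conformal Higgs doublet with no potential, and dust whose mass is generated by the doublet. It is proved, without symmetry assumptions, that the broken phase is nonlinearly stable in a nearly empty expanding Universe with any closed hyperbolic space section. The Higgs modulus converges to a nonzero constant $\phi_\infty$. The relation $\rho_\phi/\rho_{cr}=\phi^2/\mu^2$ of the homogeneous model holds asymptotically at every point for the kinetic part of the vacuum density. For the full density the ratio tends to zero as a power of time. The red shift formula and the Hubble law are obtained with error bounds.
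\end{abstract}

\section{Introduction}

Pervushin and Smirichinski \cite{PS} proposed that the Higgs vacuum value is an integration constant of cosmology, so that no potential is needed. They found the small vacuum density $\rho_\phi=(\phi^2/\mu^2)\rho_{cr}\sim10^{-34}\rho_{cr}$ and a red shift law, assuming homogeneity and special initial data. Without a potential, however, there is no restoring force, and every massive particle pulls the Higgs modulus towards zero. Whether this vacuum survives is a question of nonlinear stability.

The closest results concern the Milne Universe. It is stable in vacuum \cite{AM}, with particles or dust of fixed mass \cite{AF}, with a Klein--Gordon field of fixed mass \cite{KG,WY}, and with abelian Kaluza--Klein fields \cite{BFK}. A minimally coupled massless scalar is treated in \cite{FU}, assuming that the first Laplace eigenvalue exceeds $1$, and in \cite{WY}. For nonabelian fields, stability is known in space dimension at least four \cite{GM}. In the conformally coupled standard model with a potential, Szabados \cite{Sz} found that instantaneous energy minima with Friedmann symmetry require hyperbolic slices.

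Here the vacuum is proved to be stable for the full bosonic electroweak system with dust, with no condition on the spectrum. To my knowledge, no earlier Milne stability theorem in $3+1$ dimensions allows self-interacting charged vector bosons, or masses set by a massless dynamical field.

\section{Model}

In signature $(-+++)$ the action is
\begin{equation}\label{S}
S=\int d^4x\sqrt{-g}\Big[\frac{\mu^2-\phi^2}{6}R-|\mathcal D\Phi|^2-\frac14\langle F_{\mu\nu},F^{\mu\nu}\rangle\Big]+S_{dust},
\qquad \mu^2=\frac{3M_{Pl}^2}{8\pi}.
\end{equation}
Here $\phi=|\Phi|$, and the gauge couplings are contained in the invariant product $\langle\,,\rangle$. The fermions are represented, as in \cite{PS}, by dust. It is neutral, and its particle mass is proportional to $\phi$. We work in the region $0<\phi<\mu$, where the symmetry is broken and gravity attracts, and fix a reference value $v\in(0,\mu)$.

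In the unitary gauge $\Phi=\phi u_0$. The Lie algebra splits orthogonally as $\fh\oplus\fm$, where $\fh$ generates the $U(1)$ fixing $u_0$. The connection splits as $A+\bW$, into the photon and the massive bosons. We write $D$ for the covariant derivative of $A$, and $f=dA$. Thus
\begin{equation}\label{F}
\mathcal D=D+[\bW,\cdot\,],\qquad F_{\mu\nu}=f_{\mu\nu}+D_\mu\bW_\nu-D_\nu\bW_\mu+[\bW_\mu,\bW_\nu].
\end{equation}

Following the usual change of units \cite{Di}, introduce
\[
\tilde g=\frac{\phi^2}{v^2}\,g,\qquad g_E=\Big(1-\frac{\phi^2}{\mu^2}\Big)g=e^{2w}\tilde g,\qquad \phi=\mu\tanh\sigma .
\]
Since $e^{-w}=(\mu/v)\sinh\sigma$, each of $\phi,\sigma,w$ is a smooth function of any other. In the metric $\tilde g$ all masses are constant. The dust is geodesic, and
\begin{equation}\label{YM}
\mathcal D^\mu F_{\mu\nu}=m^2\bW_\nu,\qquad \mathcal D^\mu(m^2\bW_\mu)=0 .
\end{equation}
The mass operator $m$ on $\fm$ is symmetric, commutes with $U(1)$, and has eigenvalues $m_W,m_W,m_Z$. We use units in which $m_W=1$.

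In the metric $g_E$ the rest of the Lagrangian is $\mu^2[R_E/6-(\partial\sigma)^2]$. Let $\mathcal T$ be the stress tensor of the gauge fields and dust in $\tilde g$, and $\mathcal T_E=e^{-2w}\mathcal T$. Then
\begin{equation}\label{Ein}
\Ric(g_E)=6\,d\sigma\otimes d\sigma+\frac3{\mu^2}\Big(\mathcal T_E-\frac12g_E\tr_E\mathcal T_E\Big),\qquad
\Box_E\sigma=-\frac{\coth\sigma}{2\mu^2}\tr_E\mathcal T_E .
\end{equation}

Let $(M,\gamma)$ be a closed, connected, oriented three-manifold of curvature $-1$. The background is $g=-dt^2+t^2\gamma$, $\phi=v$, with no matter. If $\lambda_1$ is the first positive eigenvalue of $-\Delta_\gamma$, put
\[
\beta_0=1-\sqrt{\max(0,1-\lambda_1)}\in(0,1].
\]

\section{Absorption of the Higgs modulus by the proper time}

The boson frequency per Hubble time grows like $t$, while $\nabla\phi$ may decay as slowly as $t^{-\beta_0}$. In a general slicing their product enters the differentiated field equations and does not decay. We remove it by taking Gaussian coordinates for $\tilde g$:
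\begin{equation}\label{gauge}
\tilde g=-dt^2+t^2h=e^{2T}\hat g,\qquad \hat g=-dT^2+h,\qquad T=\ln t .
\end{equation}
Wang and Yuan \cite{WY} used Gaussian coordinates in this way for a scalar of fixed mass. Here there is an extra difficulty: $\Ric(\tilde g)$ contains $\nabla^2w$, which appears to cost a derivative. The variables $z$ and $P$ below remove this loss.

A dot denotes $\partial_T$. From now on $\nabla$, $\Delta$, $\dv$ and $\curl$ refer to $h$, and include $A$ on charged fields. The symbol $X*Y$ denotes a bilinear expression whose coefficients are parallel on each slice and bounded for $T\ge0$. Put
\[
\kappa=\tfrac12\dot h,\qquad\theta=\tr\kappa,\qquad\cR=\Ric(h)+2h .
\]

\paragraph{Matter.}
The dust is taken at rest on the initial slice. Being geodesic, it stays at rest in (\ref{gauge}). Its $\tilde g$-density is $t^{-2}r$, where
\begin{equation}\label{dust}
\dot r=-r-\theta r .
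\end{equation}

Equations (\ref{YM}) keep their form in $\hat g$, with $m$ replaced by $\omega=e^Tm$. Write $\bW=(W_0,W)$ and $E_i=F_{0i}$, and let $B$ be the magnetic part of $F$. Together with (\ref{F}) and the Bianchi identity, (\ref{YM}) gives
\begin{align*}
D_TE&=-\curl B-\omega^2W+\kappa*E+\bW*F,\\
D_TB&=\curl E+\kappa*B+\bW*F,\\
D_TW&=E_\fm+DW_0+\bW*\bW,\\
D_T(\omega^2W_0)&=\dv(\omega^2W)-\theta\omega^2W_0+\bW*\omega^2\bW,
\end{align*}
and the constraints
\begin{equation}\label{con}
\omega^2W_0=-\dv E_\fm+W*E,\qquad B_\fm=\curl W+W*W .
\end{equation}

The next change of variables plays the role of the corrected energy in \cite{KG}. For $T\ge0$ let
\[
\nu=(\omega^2-\tfrac14)^{1/2},\qquad \sE=E+\tfrac12W,\qquad q=\nu W,\qquad p=\omega W_0 .
\]
Using (\ref{con}) and $\dot\nu=\nu+(4\nu)^{-1}$, the linear parts of the equations become
\begin{align*}
D_T\sE&=-\curl B+(2\omega)^{-1}Dp-\nu q+\tfrac12\sE_\fm-(2\nu)^{-1}q,\\
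D_TB&=\curl\sE-\tfrac12B_\fm,\\
D_Tq&=\nu\omega^{-1}Dp+\nu\sE_\fm+\tfrac12q+(2\nu)^{-2}q,\\
D_Tp&=(2\omega)^{-1}\dv\sE_\fm+\nu\omega^{-1}\dv q-\tfrac12p .
\end{align*}
The principal part is symmetric, and the two large terms $-\nu q$ and $\nu\sE_\fm$ form a skew pair. Put $U=e^{-T/2}(\sE,B,q,p)$. Then $F$ and $\omega\bW$ are bounded linear functions of $e^{T/2}U$, so the full system is
\begin{equation}\label{U}
D_TU=\Lambda^iD_iU+\mathcal BU+\kappa*U+e^{-T/2}U*U,\qquad
\langle U,\mathcal BU\rangle\le Ce^{-T}|U|^2 .
\end{equation}
The $\Lambda^i$ are symmetric and bounded, and $\Lambda^i,\mathcal B$ are parallel on slices. The stress tensor is $\mathcal T=e^{-T}U*U+r\,dT^2$.

The photon needs a separate equation. Let $b$ be the magnetic part of $f$; its electric part is $E_\fh-[W_0,W]_\fh$. Since $[\fh,\fm]\subset\fm$, the $\fh$-component of (\ref{YM}) and $df=0$ give
\begin{equation}\label{Max}
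\begin{aligned}
\dot E_\fh&=-\curl b+\kappa*E_\fh+D(W*W)+W_0*E_\fm+W*B_\fm,\\
\dot b&=\curl E_\fh+\kappa*b+D(W_0*W).
\end{aligned}
\end{equation}

\paragraph{Gravity.}
Let $Q$ denote any finite sum of the following terms, each multiplied by a smooth function of $w$: quadratic expressions in $(\kappa,\dot w,\nabla w)$, terms $e^{-T}U*U$, and terms linear in $r$. The scalar equation in (\ref{Ein}) reads
\begin{equation}\label{w}
\ddot w+2\dot w-\Delta w=Q .
\end{equation}
Define
\[
z=\theta+2\dot w,\qquad P=\cR-2\nabla^2w+\kappa,\qquad K_{kij}=\nabla_k\kappa_{ij}-\nabla_i\kappa_{kj}.
\]
We have $g_E=e^{2\chi}\hat g$ with $\chi=T+w$. By (\ref{w}), $\hat\Box\chi+2|d\chi|^2_{\hat g}=-2-z+Q$. The conformal transformation law of the Ricci tensor therefore turns (\ref{Ein}) into
\[
\Ric(\hat g)=2\hat\nabla^2\chi-2\,d\chi\otimes d\chi-(2+z)\hat g+Q .
\]
The $00$, $0i$ and $ij$ components of the left side are $-\dot\theta-|\kappa|^2$, $\dv\kappa-\nabla\theta$ and $\Ric(h)+\dot\kappa+\kappa*\kappa$. Since $\hat\nabla_i\hat\nabla_jT=-\kappa_{ij}$, we obtain
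\begin{align}
\dot z&=-z+4\dot w+Q,\label{z}\\
\dv\kappa&=\nabla z-2\nabla w+Q,\label{div}\\
\dot\kappa&=-\kappa-P-zh+Q.\label{kap}
\end{align}

The variation of the Ricci tensor is
\[
\partial_T\Ric_{ij}=\nabla^k\nabla_i\kappa_{jk}+\nabla^k\nabla_j\kappa_{ik}-\Delta\kappa_{ij}-\nabla_i\nabla_j\theta .
\]
In three dimensions $\cR$ determines the curvature, and
\[
\nabla^k\nabla_j\kappa_{ik}=\nabla_j(\dv\kappa)_i-3\kappa_{ij}+\theta h_{ij}+\cR*\kappa .
\]
Adding $2\dot h=4\kappa$ and using (\ref{div}) gives
\[
\dot\cR_{ij}=-\nabla^kK_{kij}+2\nabla_i\nabla_j(\dot w-w)+\kappa_{ij}+\theta h_{ij}+\nabla Q+\cR*\kappa .
\]
The term $\nabla^2\dot w$ cancels in $\dot P$. With (\ref{kap}) we find
\begin{equation}\label{PK}
\begin{aligned}
\dot P_{ij}&=-P_{ij}-\nabla^kK_{kij}-2\nabla_i\nabla_jw-2\dot wh_{ij}+\mathcal N,\\
\dot K_{kij}&=-K_{kij}-\nabla_kP_{ij}+\nabla_iP_{kj}-h_{ij}\nabla_kz+h_{kj}\nabla_iz+\mathcal N,
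\end{aligned}
\end{equation}
where $\mathcal N$ consists of terms $Q$, $\nabla Q$, $\cR*\kappa$, $\nabla\kappa*\nabla w$ and $\nabla\kappa*\kappa$. For $(P,K/\sqrt2)$ this is a symmetric hyperbolic system with unit damping.

\section{Stability of the vacuum}

Let $\|\cdot\|$ be the $L^2$ norm of $h$, and $\|Y\|_l=\sum_{j\le l}\|D^jY\|$, with spatial derivatives only. Put
\[
G=\|\kappa\|_s+\|\cR\|_{s-1}+\|\dot w\|_s+\|\nabla w\|_s .
\]
The estimates need $s\ge3$. We fix $s$ large enough for the local theory recalled below as well.

\begin{theorem}
For every $M$, $v\in(0,\mu)$ and $\beta\in(0,\beta_0)$ there are $\eps_0,C,N>0$, independent of $t_0\ge1$, with the following property. Take smooth data for (\ref{S}) at $t=t_0$ which satisfy the constraints and have dust at rest with $r\ge0$. Suppose that
\begin{equation}\label{data}
\sup|h-\gamma|_\gamma+\sup|\phi-v|+G+\|r\|_s+\|U\|_s+\|f\|_{s-1}\le\eps\le\eps_0 .
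\end{equation}
Then the solution exists in the gauge (\ref{gauge}) for all $t\ge t_0$, with $0<\phi<\mu$. There is a constant $\phi_\infty=v+O(\eps)$ such that
\begin{align}
G+\sup|\phi-\phi_\infty|&\le C\eps\,(t_0/t)^{\beta},\label{main}\\
\|U\|_s+\|f\|_{s-1}+(t/t_0)\|r\|_s&\le C\eps\,\big(1+\ln(t/t_0)\big)^N.\label{main2}
\end{align}
The metric $h$ converges in $C^{s-2}$ to a hyperbolic metric $h_\infty$. Both $g$ and $\tilde g$ are future causally geodesically complete.
\end{theorem}

The proof occupies the rest of this section.

\paragraph{Local solutions.}
We use Leray's theorem \cite{CB}. It concerns quasilinear systems whose principal parts are diagonal and strictly hyperbolic in a common time direction. Suppose that equation $J$ has principal order $l_J-l'_J$ and otherwise contains at most $l_I-l'_J-1$ derivatives of the unknown $I$. Then smooth data have a unique smooth local solution. It depends continuously on the data, and its lifetime is controlled by a fixed finite number of their derivatives.

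The reduction is the one of Four\`es-Bruhat for dust \cite{CB}. Impose the wave gauge on $g_E$ and the Lorenz gauge on the full connection, both relative to fixed backgrounds. Differentiate (\ref{Ein}) along the dust velocity $\xi$, and eliminate the derivative of the dust density $\rho$ by the continuity equation. For the unknowns $(g_E,\sigma,\text{connection},\Phi/\phi,\xi,\rho)$ the hypothesis holds with
\[
l=(3,3,3,3,2,1),\qquad l'=(0,0,1,1,1,0).
\]
The gauge conditions propagate by current conservation and the Bianchi identity. The dust lines then define the coordinates (\ref{gauge}).

\paragraph{Bootstrap.}
Let $\tau=\ln(t/t_0)$, so that $0\le\tau\le T$. Choose
\[
\beta<\alpha<\min(\beta_0,2\beta),\qquad 0<2\delta<\min(\tfrac12,1-\alpha).
\]
Assume on some interval $0\le\tau<\tau_*$ that
\begin{equation}\label{boot}
G\le\eps^{3/4}e^{-\beta\tau},\qquad\|U\|_s\le\eps^{3/4}e^{\delta\tau}.
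\end{equation}
Below, $C$ denotes constants and $\Pi$ polynomials in $\tau$, all independent of $\eps$, $t_0$ and $\tau_*$.

Integrating $\dot h=2\kappa$ and $\dot w$ shows, by continuity, that $h-\gamma$ and $\phi-v$ stay uniformly $O(\eps^{3/4})$. The scalar embeddings $H^1\subset L^6$ and $W^{1,6}\subset L^\infty$ thus have uniform constants. Kato's inequality $|\nabla|Y||\le|DY|$ extends them to charged tensors, whatever $A$ is. With H\"older's inequality they give
\begin{equation}\label{prod}
\sup|Y|\le C\|Y\|_2,\qquad\|X*Y\|_j\le C\|X\|_l\|Y\|_j\quad(l\ge2,\ 0\le j\le l).
\end{equation}

\begin{lemma}
Assume (\ref{boot}). Let $D_TY=\Lambda^iD_iY+\mathcal BY+\kappa*Y+J$. Suppose that $\Lambda^i,\mathcal B$ are parallel on slices, that the $\Lambda^i$ are symmetric and bounded, and that $\langle Y,\mathcal BY\rangle\le(-\zeta+Ce^{-\tau})|Y|^2$ as a quadratic form. Then for $0\le j\le s$
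\begin{equation}\label{en}
\frac{d}{d\tau}\|D^jY\|\le(-\zeta+Ce^{-\beta\tau})\|D^jY\|+C(1+\|f\|_{s-1})\|Y\|_{j-1}+\|D^jJ\|,
\end{equation}
where $\|Y\|_{-1}=0$, and $f$ is absent if $Y$ is neutral.

Suppose also that $Y$ is neutral or $\|f\|_{s-1}\le\Pi$. If, for some $l\le s$, $\|Y\|_l\le C\eps$ initially and $\|J\|_l\le\eps\Pi e^{-\zeta\tau}$, then $\|Y\|_l\le\eps\Pi e^{-\zeta\tau}$.
\end{lemma}

\begin{proof}
The operator $D^j$ commutes with $\Lambda^i$ and with $\mathcal B$, however large $\mathcal B$ is. The other commutators are
\[
[D_T,D]Y=\nabla\kappa*Y+f*Y,\qquad[D,D]Y=\Rm*Y+f*Y .
\]
So $D^jY$ obeys an equation of the same form. Its source is $D^jJ$ plus terms $D^a(\nabla\kappa,\Rm,f)*D^cY$ with $a+c=j-1$. By (\ref{prod}) with $l=s-1$, applied term by term, their norm is at most $C(1+\|f\|_{s-1})\|Y\|_{j-1}$.

Multiply by $D^jY$ and integrate. The principal term is a divergence. The term $\kappa*D^jY$ and the variation of the metric contribute at most $C\sup|\kappa|\,\|D^jY\|^2$. This proves (\ref{en}). Since $e^{-\beta\tau}$ is integrable, the last claim follows from Gronwall's inequality by induction on $j$.
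\end{proof}

\paragraph{Step 1: the photon.}
We have $\|\bW\|_s\le Ce^{-T/2}\|U\|_s\le C$ and $\|E\|_s\le Ce^{T/2}\|U\|_s$. At the price of one derivative, the constraints (\ref{con}) give the better bounds
\[
\|W_0\|_{s-1}\le Ce^{-3T/2}\|U\|_s,\qquad\|B_\fm\|_{s-1}\le Ce^{-T/2}\|U\|_s .
\]
Hence the sources in (\ref{Max}) have $\|\cdot\|_{s-1}$ norm at most $Ce^{-T}\|U\|_s^2\le C\eps$. The pair $(E_\fh,b)$ is neutral and differs from $f$ by $W_0*W$. The lemma with $\zeta=0$ gives $\|f\|_{s-1}\le\eps\Pi$.

\paragraph{Step 2: the massive matter.}
The lemma now applies to charged fields. In (\ref{U}) the source is bounded by $Ce^{-T/2}\|U\|_s^2\le C\eps$. Taking $\zeta=0$ there, and $\zeta=1$ in (\ref{dust}), we get
\begin{equation}\label{mat}
\|U\|_s\le\eps\Pi,\qquad\|r\|_s\le\eps\Pi e^{-\tau}.
\end{equation}
By (\ref{boot}), (\ref{prod}) and the choice of $\alpha$,
\begin{equation}\label{Q}
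\|Q\|_s+\|\mathcal N\|_{s-1}\le C\big(G^2+e^{-T}\|U\|_s^2+\|r\|_s\big)\le C\eps e^{-\alpha\tau}.
\end{equation}

\paragraph{Step 3: the Higgs modulus.}
A bar denotes the mean over $(M,h)$. Put $y=w-\bar w$ and $X=\dot w+\alpha y$. Since $\partial_T\bar w=\bar X+\overline{\theta y}$, equation (\ref{w}) gives
\begin{equation}\label{X}
\begin{aligned}
\dot X&=\dv\nabla w-(2-\alpha)X+\big[\alpha(2-\alpha)y-\alpha\bar X-\alpha\overline{\theta y}+Q\big],\\
\partial_T\nabla w&=\nabla X-\alpha\nabla w .
\end{aligned}
\end{equation}
We use a corrected energy of the kind introduced in \cite{AM} (see also \cite{FU}):
\[
\mathcal E=\|X\|^2+\|\nabla y\|^2-\alpha(2-\alpha)\|y\|^2 .
\]
We have $\alpha(2-\alpha)<\beta_0(2-\beta_0)\le\lambda_1$, and $h$ is uniformly close to $\gamma$. By Poincar\'e's inequality, $\mathcal E$ is equivalent to $\|X\|^2+\|y\|_1^2$ for small $\eps$.

In $\dot{\mathcal E}$ the mixed terms cancel, the term with $\bar X$ is nonpositive, and constants are orthogonal to $y$. As $2-\alpha\ge\alpha$,
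\[
\dot{\mathcal E}\le(-2\alpha+Ce^{-\beta\tau})\mathcal E+C\mathcal E^{1/2}\|Q\| .
\]
Thus $\mathcal E^{1/2}\le\eps\Pi e^{-\alpha\tau}$.

For $1\le j\le s$, the $j$-th derivative of the bracket in (\ref{X}) has norm at most $\|\nabla w\|_{j-1}+\|Q\|_s$. Apply (\ref{en}) to $(X,\nabla w)$ with $\zeta=\alpha$. Induction on $j$ gives
\begin{equation}\label{west}
\|\dot w\|_s+\|\nabla w\|_s\le\eps\Pi e^{-\alpha\tau}.
\end{equation}

\paragraph{Step 4: the metric.}
Apply the lemma with $\zeta=\alpha$ to (\ref{z}) with $l=s$, then to (\ref{PK}) with $l=s-1$, and then to (\ref{kap}) with $l=0$. Each source is bounded by (\ref{Q}), (\ref{west}) and the preceding applications. Using also (\ref{div}), we get
\[
\|z\|_s+\|P\|_{s-1}+\|K\|_{s-1}+\|\kappa\|+\|\dv\kappa\|_{s-1}\le\eps\Pi e^{-\alpha\tau}.
\]

As in \cite{WY}, the derivatives of $\kappa$ are recovered elliptically. For a tensor $Y_i$ with any further indices, integration by parts gives
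\[
\|\nabla Y\|^2=\tfrac12\|\nabla_kY_i-\nabla_iY_k\|^2+\|\nabla^iY_i\|^2+\int\Rm*Y*Y .
\]
Take $Y=\nabla^j\kappa$, with $i$ the first index of $\kappa$, and commute derivatives. By (\ref{prod}),
\[
\|\kappa\|_{j+1}\le C\big(\|K\|_j+\|\dv\kappa\|_j+\|\kappa\|_j\big),\qquad0\le j\le s-1 .
\]
This bounds $\|\kappa\|_s$, and $\cR=P+2\nabla^2w-\kappa$ bounds $\|\cR\|_{s-1}$. Altogether
\begin{equation}\label{Gest}
G\le\eps\Pi e^{-\alpha\tau}\le C\eps e^{-\beta\tau}.
\end{equation}

\paragraph{Step 5: continuation and limits.}
For small $\eps_0$, (\ref{mat}) and (\ref{Gest}) improve (\ref{boot}) by a factor of two. Suppose that $\tau_*$ is finite. Integrate $\dot h=2\kappa$ and its derivatives, as in \cite[\S14]{Ha}, and integrate $\dot A_i=f_{0i}$ in the gauge $A_0=0$. The data on the slices are then bounded in $C^{s-3}$ in fixed charts, with $h$ nondegenerate and $\phi$ in a compact part of $(0,\mu)$. The local theorem continues the solution past $\tau_*$. Hence the solution is global and (\ref{main2}) holds.

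By (\ref{Gest}), $w$ converges uniformly at the rate $e^{-\beta\tau}$. Its gradient tends to zero uniformly, so the limit is constant. This proves (\ref{main}). Likewise $\sup|\nabla^j\kappa|$ is integrable for $j\le s-2$, so $h$ converges in $C^{s-2}$. The limit has $\cR=0$ and is therefore hyperbolic.

Both $\tilde g$ and $g$ have the form $\Omega^2(-dt^2+t^2h)$, with $\Omega=1$ or $v/\phi$. The principal curvatures of the slices are $(1+O(\eps))/(\Omega t)$, and the acceleration of their normals is $O(\eps)/(\Omega t)$. Along a null or unit timelike geodesic, the energy $\Omega\,dt/d\lambda$ therefore decreases whenever it exceeds $2$. So $dt/d\lambda$ is bounded and the geodesic is future complete. \qed

\medskip
The linearization of (\ref{w}) has the modes $t^{-1\pm\sqrt{1-\lambda_1}}$, so $\beta_0$ is the exact linear rate. The proof used only the smoothness of $\sigma(w)$. It therefore applies equally to any scalar-tensor theory without a potential whose coupling function has nonzero derivative, including that of Brans and Dicke.

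\section{Cosmology}

\paragraph{Friedmann solutions.}
Let $g=a^2(-d\eta^2+\gamma_k)$, where $\gamma_k$ has curvature $k=0,\pm1$. In the variables $\bar a=\mu a$ and $\phi_c=a\phi$ of \cite{PS}, the action (\ref{S}) with dust and no gauge fields gives
\[
\bar a''+k\bar a=0,\qquad\phi_c''+k\phi_c=-\frac n2,\qquad
\bar a'^2+k\bar a^2=\phi_c'^2+k\phi_c^2+n\phi_c .
\]
Positive rest energy means $n>0$; in the notation of \cite{PS}, $n=-\langle n_f\rangle$.

For $k\ge0$ we have $\phi_c''\le-n/2$ while $\phi_c>0$, so the broken phase cannot last for all $\eta$. For $k=-1$,
\[
\bar a=a_+e^\eta+a_-e^{-\eta},\qquad\phi_c=\tfrac n2+c_+e^\eta+c_-e^{-\eta}.
\]
The Universe expands forever, with $\phi$ tending to a limit in $(0,\mu)$, exactly when $0<c_+<a_+$. The limit is $\mu c_+/a_+$. Among these Friedmann solutions, a lasting vacuum thus exists if and only if
\begin{equation}\label{crit}
k=-1,\qquad0<\phi_c+\phi_c'-\tfrac n2<\bar a+\bar a' .
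\end{equation}
All such solutions are stable, however dense the dust is initially.

\begin{corollary}
Take a Friedmann solution on $M$ satisfying (\ref{crit}), and a slice from which onwards $0<\phi<\mu$. For all sufficiently close data on that slice, with gauge fields allowed and dust at rest, the solution is future global. The conclusions of the theorem hold for it from some time $t_0$ on.
\end{corollary}

\begin{proof}
Choose $v=\mu c_+/a_+$. Then $dt=\phi_c\,d\eta/v$ and $h=(\phi_c/vt)^2\gamma$. The explicit solution shows that the left side of (\ref{data}) tends to zero, so it is below $\eps_0/2$ at some $t_0$. This uses the independence of $\eps_0$ from $t_0$. By continuous dependence on the data, nearby solutions reach $t_0$ and satisfy (\ref{data}) there.
\end{proof}

There are many such data. Perturb $h,\kappa,w,\dot w,A,W,E$ freely, keeping the total charge $\int[W^i,E_i]_\fh$ zero. The Gauss law determines $W_0$ and the gradient part of $E_\fh$. The momentum constraint is solved by adding to $\kappa$ a trace-free symmetrized gradient. The elliptic operator involved is invertible, because $M$ has no conformal Killing fields. The Hamiltonian constraint then determines $r$, which remains positive.

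\paragraph{Vacuum density.}
Return to the metric $g$ and to any solution given by the theorem. Let $\mathbf n$ be the unit normal of the slices, $3H$ their expansion and $\Sigma$ their shear. We use the standard critical density $\rho_{cr}=\mu^2H^2$, which agrees with that of \cite{PS} when space curvature is neglected. The stress tensor of the modulus is
\[
2\partial_\mu\phi\,\partial_\nu\phi-g_{\mu\nu}(\partial\phi)^2+\tfrac13\big(R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu\big)\phi^2 .
\]
By the Gauss equation its energy density is
\[
\rho_\phi=\rho_{kin}+\frac{\phi^2}6\big({}^{(3)}\!R-|\Sigma|^2\big)+|\nabla\phi|^2-\frac13\Delta\phi^2,\qquad
\rho_{kin}=(\mathbf n\phi+H\phi)^2 .
\]
In this formula the spatial operations refer to the induced metric $a_0^2h$, where $a_0=vt/\phi$. In the homogeneous case $\rho_{kin}=\phi_c'^2/a^4$.

Put $\eps_t=\eps(t_0/t)^\beta$. By (\ref{main}) and (\ref{prod}), uniformly in space,
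\[
a_0H=1+\tfrac13\theta-\dot\phi/\phi=1+O(\eps_t),\qquad a_0^2\,{}^{(3)}\!R=-6+O(\eps_t).
\]
The quantities $a_0\mathbf n\phi$, $a_0|\Sigma|$, $a_0|\nabla\phi|$ and $a_0^2\Delta\phi^2$ are all $O(\eps_t)$. Consequently
\begin{equation}\label{rho}
\frac{\rho_{kin}}{\rho_{cr}}=\frac{\phi_\infty^2}{\mu^2}\big(1+O(\eps_t)\big),\qquad
\frac{|\rho_\phi|}{\rho_{cr}}\le C\eps\,\frac{\phi_\infty^2}{\mu^2}\Big(\frac{t_0}t\Big)^\beta .
\end{equation}
The first relation is that of \cite{PS}, now valid at each point of an inhomogeneous Universe. For $\phi_\infty=174$ GeV its value is about $2\times10^{-33}$. The second shows that the curvature term cancels the kinetic one, so that the full ratio tends to zero.

\paragraph{Red shift.}
Atomic frequencies are constant in $\tilde g$. Along a null geodesic of $\hat g$ with unit direction $e$ we have $d\ln(dT/d\lambda)/dT=-\kappa(e,e)$. The frequency seen by the dust in $\tilde g$ is proportional to $t^{-1}dT/d\lambda$. For emission at the event $1$ and reception at the event $2$, this gives the exact formula
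\[
1+Z=\frac{t_2}{t_1}\exp\int_1^2\kappa(e,e)\,dT .
\]
Define the local scale factor by $a=a_0(\det h/\det h_\infty)^{1/6}$. Then $\phi_c=a\phi=vt\,(1+O(\eps_t))$ and $\partial_t\ln\phi_c=(1+\theta/3)/t$. Hence, uniformly in the distance travelled,
\begin{equation}\label{Z}
1+Z=\frac{\phi_c(2)}{\phi_c(1)}\big(1+O(\eps_{t_1})\big),\qquad
H_0(e)=\frac{1+\kappa(e,e)}t=\frac{\partial_t\phi_c}{\phi_c}\big(1+O(\eps_t)\big).
\end{equation}
Here $H_0(e)$ is the Hubble parameter measured by atomic clocks in the direction $e$. Its average over directions is exactly $\partial_t\phi_c/\phi_c$.

The constant Higgs modulus, the small vacuum density and the red shift law therefore follow from the field equations for all data with dust at rest near the solutions (\ref{crit}), with no homogeneity assumed. These are statements about the classical model (\ref{S}), which has a massless scalar in place of the observed Higgs boson and no quantum vacuum energy. Spinor fields are not treated. Nor is an unbroken nonabelian group such as colour, since Step 1 needs the photon to be neutral.

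\end{document}
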